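# A short solution of the Serre problem with Reinhardt fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pflug–Zwonek theorem on the Serre problem for hyperbolic pseudoconvex Reinhardt fibers in $\mathbb C^2$ is proved without classifying the domains or their automorphism groups. The main argument works in every dimension.

The Serre problem asks whether a holomorphic fiber bundle with Stein base and Stein fiber has a Stein total space. In general it does not [Sko], even when the fiber is a bounded Reinhardt domain in $\mathbb C^2$ [Coe-Loeb]. As in [Pfl-Zwo], we write $D\in\mathfrak S$ if every holomorphic bundle with fiber $D$ over a Stein manifold is Stein.

For a Reinhardt domain $D\subset\mathbb C^n$ put $\log D:=\{x\in\mathbb R^n:(e^{x_1},\dots,e^{x_n})\in D\}$. Two such domains are *algebraically equivalent* if there is a biholomorphism between them whose components are constant multiples of Laurent monomials. We give a short proof of the following result.

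**Theorem 1** (Pflug and Zwonek [Pfl-Zwo]). *For a hyperbolic pseudoconvex Reinhardt domain $D\subset\mathbb C^2$ the following are equivalent:*

(i) *$D\notin\mathfrak S$;*

(ii) *$D$ is algebraically equivalent to a Reinhardt domain $\tilde D\subset\mathbb C_*^2$ with*
$$\log\tilde D=\{tv+sw:\ t\in I,\ s>\varphi(t)\}.$$
*Here $v,w\in\mathbb R^2$ are eigenvectors of a matrix $A\in\mathbb Z^{2\times2}$ for eigenvalues $\lambda>1$ and $1/\lambda$, the interval $I$ is $(0,\infty)$ or $(-\infty,0)$, and $\varphi:I\to[0,\infty)$ is convex with $\varphi(\lambda t)=\varphi(t)/\lambda$.*

The original proof distinguishes three cases, according to the number of axes that meet $D$. It lists the domains with non-compact automorphism group, partly by means of Shimizu's classification [Shi 2], and treats them one family at a time. Oeljeklaus and Zaffran [Oel-Zaf] found a simpler proof. It also splits into cases, and it relies on Shimizu's structure theory, on Siu's theorem for structure groups with finitely many components [Siu], and on reductions to subgroups of finite index and to quotient bundles. Both papers obtain the non-Stein bundle from the analytic discs of Cœuré and Loeb.

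We need neither the case distinctions, nor the classification, nor Siu's theorem, nor these reductions, nor the discs. Theorem 1 will follow by plane convexity from the next statement.

**Theorem 2.** *Let $D\subset\mathbb C^n$ be a hyperbolic pseudoconvex Reinhardt domain. Then $D\notin\mathfrak S$ if and only if some $F\in\operatorname{Aut}D$ acts on $H_1(D,\mathbb R)$ with a complex eigenvalue of modulus greater than $1$.*

A spectral criterion of this kind, in terms of algebraic automorphisms, is due to Oeljeklaus and Zaffran. They proved it for $n=2,3$, proved its positive half for all bounded pseudoconvex Reinhardt domains in $\mathbb C_*^n$, and asked about the general case. Zaffran [Zaf] later obtained a classification result in all dimensions from a study of bundles over annuli with fibers in $\mathbb C_*^n$. The contribution of this note is the proof.

The positive half rests on a variant of Stehlé's criterion [Ste] in which the differences $u\circ F-u$ may be unbounded. We abbreviate "plurisubharmonic" to "psh".

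**Theorem 3.** *Let $D\subset\mathbb C^n$ be a bounded domain, and let $u_1,\dots,u_m\ge0$ be continuous psh functions whose sum is an exhaustion of $D$. Suppose that for every $F\in\operatorname{Aut}D$ there is a constant $C_F$ with*
$$u_r\circ F\le u_r+C_F\exp(u_1+\dots+u_{r-1}),\qquad r=1,\dots,m.\tag{1}$$
*Then $D\in\mathfrak S$.*

For $m=1$ this is Stehlé's criterion, and the gluing by maxima in the proof is modeled on his. The extra room in (1) lets us treat all Reinhardt domains at once: Lemma 5 provides $u_1$, and the remaining functions are seminorms of the logarithms of the zero-free coordinates. For the negative half we estimate a single Laurent coefficient on a strip.

Besides standard function theory and Theorem 4 below, we use these classical results.

- A complex manifold with a continuous strictly psh exhaustion is Stein [Nar 1].
- The automorphism group of a bounded domain is a Lie group (H. Cartan; see [Nar 2]).
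- Any two maximal compact tori of a connected Lie group are conjugate (a consequence of the Cartan–Iwasawa–Malcev theorem; see [Hoch]).
- An irreducible subgroup of $GL_d(\mathbb C)$ spans $\mathbb C^{d\times d}$ (Burnside; see [Lang]).

*Proof of Theorem 3.* Adding the bounded function $\sum|z_i|^2$ to $u_1$, we may assume that $u_1$ is strictly psh. Let $E\to B$ be a bundle with fiber $D$ over a Stein manifold. We regard functions on $B$ as functions on $E$.

The transition maps are locally constant. This is well known [Kaup], and Cartan's iteration trick proves it. Indeed, let $F_\tau(z)=z+\tau^kX(z)+O(\tau^{k+1})$, $k\ge1$, be a holomorphic family of automorphisms parametrized by a disc. The $N$-th iterate is $z+N\tau^kX(z)+O(\tau^{k+1})$ and takes values in the bounded set $D$, so the Cauchy inequalities force $X=0$.

Choose a locally finite family of open sets $B_k\Subset B$ with $E$ trivial over a neighborhood of each $\overline{B_k}$, and let $\pi_k:E|_{B_k}\to D$ be the fiber coordinate. Choose smooth functions $\chi_k\ge0$ with compact support in $B_k$ so that near each point of $B$ some $\chi_k$ equals $1$. For fixed $k$, only finitely many automorphisms $F$ occur in the local relations $\pi_j=F\circ\pi_k$.

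Starting from $U_0=0$, we construct continuous psh functions $U_r$ on $E$ such that
$$U_r\ge(u_1+\dots+u_r)\circ\pi_k\quad\text{over }B_k,\text{ for every }k.\tag{2}$$
Suppose that $U=U_{r-1}$ is given. By (1) and (2) there are constants $C_k>0$ with
$$u_r\circ\pi_j\le u_r\circ\pi_k+C_ke^{U}\quad\text{over }B_j\cap B_k,\text{ for all }j,k.$$
Take a smooth exhaustion $\psi_r\ge0$ of $B$ such that all the functions $\psi_r+C_k\chi_k$ are strictly psh. A sufficiently convex increasing function of a smooth strictly psh exhaustion will do. Put
$$V_k:=u_r\circ\pi_k+\exp(U+\psi_r+C_k\chi_k)\quad\text{over }B_k,\qquad U_r:=U+\max_kV_k,$$
where the maximum is taken over those $V_k$ that are defined at the given point. Over the points of $B_j\cap B_k$ where $\chi_j=0$ and $\chi_k=1$ we have
$$V_j\le u_r\circ\pi_k+(C_k+1)e^{U+\psi_r}\le V_k .$$
So $V_j$ can be dropped from the maximum near $\partial B_j$. Hence $\max_kV_k$ is locally the maximum of a fixed finite family of continuous psh functions, and $U_r$ is continuous and psh. It clearly satisfies (2).

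For $r=1$ the $V_k$ are strictly psh. Thus $U_1$ is strictly psh, and so is $U_m$. By (2) and the inequality $U_m\ge U_1\ge\psi_1$, the function $U_m$ is an exhaustion. Therefore $E$ is Stein. ∎

We turn to Reinhardt domains.

**Theorem 4** (see [Zwo]). *Every hyperbolic pseudoconvex Reinhardt domain is algebraically equivalent to a bounded one.*

From now on we may therefore assume that $D$ is a pseudoconvex Reinhardt domain contained in the unit polydisc. Let $T$ be the torus of rotations of the coordinates, and put
$$J:=\{j:\ z_j\text{ has no zero on }D\},\qquad x(z):=(\log|z_j|)_{j\in J}\in\mathbb R^J,\qquad\|x\|:=\sum_{j\in J}|x_j|.$$
Pseudoconvexity means that $\log D$ is convex and that, for $i\notin J$, multiplying $z_i$ by a number of modulus at most $1$ maps $D$ into itself (see [Jar-Pfl]).

Shrinking the coordinates outside $J$ to zero, we see that $D$ is homotopy equivalent to the product of the open convex set $x(D)$ and the torus $(S^1)^J$. Thus $H_1(D,\mathbb Z)=\mathbb Z^J$, and each zero-free holomorphic function on $D$ is an exponential times a unique Laurent monomial in the $z_k$, $k\in J$. In particular, for $F\in\operatorname{Aut}D$,
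$$F_j=e^{g_j}\prod_{k\in J}z_k^{a_{jk}}\quad(j\in J),\qquad\text{so that}\qquad x\circ F=A_Fx+(\operatorname{Re}g_j)_{j\in J}.\tag{3}$$
Here $g_j\in\mathcal O(D)$, and $A_F=(a_{jk})\in GL(\mathbb Z^J)$ is the matrix by which $F$ acts on $H_1(D,\mathbb Z)$.

The next lemma combines two familiar devices: a normalized family of holomorphic functions, in the spirit of [Hir] and [Siu], and the function $-\log(-\omega)$ used for hyperconvex fibers (compare [Ste]).

**Lemma 5.** *There is a continuous psh function $u\ge0$ on $D$ such that*

(a) *$u\circ F-u$ is bounded above for every $F\in\operatorname{Aut}D$;*

(b) *$\|x\circ F-A_Fx\|\le C_Fe^u$ for every $F\in\operatorname{Aut}D$, with a constant $C_F$;*

(c) *$u+\|x\|$ is an exhaustion of $D$.*

*Proof of Lemma 5.* We take $u:=\log W-\log(-\omega)$, where $W$ is responsible for (b) and $\omega$ for (c). Each of the two terms will be nonnegative, continuous and psh, and will satisfy (a).

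Fix $a\in D$. Let $\mathcal F$ consist of the $g\in\mathcal O(D)$ such that $|g(a)|\le1$ and $\operatorname{Re}g\le h$ for some pluriharmonic $h\ge0$ with $h(a)\le1$. These $h$ are locally uniformly bounded by Harnack's inequality, and then so are the $g$ by the Borel–Carathéodory inequality. Hence $W:=\sup_{g\in\mathcal F}|g|$ is continuous and $\log W$ is psh. Also $W\ge1$, since $1\in\mathcal F$.

Let $F\in\operatorname{Aut}D$. If $C$ bounds all the numbers $|g(F(a))|$ and $h(F(a))$, then $g\in\mathcal F$ implies $(g\circ F)/C\in\mathcal F$. So $W\circ F\le CW$, which is (a) for $\log W$. Since $|F_j|<1$ and $|z_k|<1$, the functions $g_j$ in (3) satisfy
$$\operatorname{Re}g_j\le\sum_{k\in J}|a_{jk}|\log\frac1{|z_k|},$$
and the right side is nonnegative and pluriharmonic. Thus a positive multiple of $g_j$ belongs to $\mathcal F$. This gives $\|x\circ F-A_Fx\|\le C_FW$, and hence (b).

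Next fix a nonempty $T$-invariant open set $K\Subset D$, and let $\omega$ be the supremum of all psh functions $p\le0$ on $D$ with $p\le-1$ on $K$. As $K$ is open, the upper regularization of $\omega$ is one of these functions. So $\omega$ is psh and $T$-invariant, and $-1\le\omega<0$ by the maximum principle. By the definition of $\omega$, every negative psh function $p$ on $D$ satisfies
$$p\le\delta\omega\quad\text{for some }\delta>0.\tag{4}$$
Taking $p=\omega\circ F$ gives (a) for the psh function $-\log(-\omega)\ge0$.

To see that $\omega$ is continuous at $z^0\in D$, let $P$ replace by zero those coordinates that vanish at $z^0$. Near $z^0$ we have $\omega\ge\omega\circ P$ by the sub-mean value property. Moreover $\omega\circ P$ is continuous there, being a convex function of the remaining $\log|z_i|$. So $\omega$ is lower semicontinuous at $z^0$, and hence continuous.

It remains to prove (c). Let $z\to z^0\in\partial D$. If $z_j^0=0$ for some $j\in J$, then $\|x(z)\|\to\infty$. Otherwise $L:=\{i:z_i^0\ne0\}$ contains $J$. No $z\in D$ has $|z_i|=|z_i^0|$ for all $i\in L$, since rotating these coordinates and shrinking the others would give $z^0\in D$. Hence $L\neq\emptyset$, and the point $(\log|z_i^0|)_{i\in L}$ lies outside the projection of $\log D$ to $\mathbb R^L$. This projection is open and convex, so there is $\xi\in\mathbb R^L$ with
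$$p(z):=\sum_{i\in L}\xi_i\log|z_i/z_i^0|<0\quad\text{on }D\cap\mathbb C_*^n.$$
Letting $z_i\to0$ shows that $\xi_i\ge0$ for $i\in L\setminus J$. Therefore $p$ is a negative psh function on all of $D$, and $p(z)\to0$ as $z\to z^0$. By (4), $\omega(z)\to0$, and so $u(z)\to\infty$. ∎

*Proof of Theorem 2, positive half.* Assume that no matrix in the group $\Gamma:=\{A_F:F\in\operatorname{Aut}D\}$ has an eigenvalue of modulus greater than $1$. As in [Oel-Zaf], we exploit this through Burnside's theorem.

A composition series of $\mathbb C^J$ gives linear block coordinates $y=(y_1,\dots,y_m)$ in which $\Gamma$ is block lower triangular, with irreducible groups $\Gamma_r\subset GL_{d_r}(\mathbb C)$ on the diagonal. Each $\Gamma_r$ contains a basis $(X_i)$ of $\mathbb C^{d_r\times d_r}$. The forms $Y\mapsto\operatorname{tr}(X_iY)$ are linear coordinates on this space, and they are bounded by $d_r$ on $\Gamma_r$. So $\Gamma_r$ is bounded. Using any norm on $\mathbb C^{d_r}$, put $q_r(y):=\sup_{Y\in\Gamma_r}|Yy_r|$. These are seminorms, their sum is a norm, and
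$$q_r(Ay)\le q_r(y)+C_A\sum_{s<r}q_s(y),\qquad A\in\Gamma.$$

The functions $q_r\circ x$ are continuous and psh, because $x$ is pluriharmonic. By Lemma 5(b),
$$q_r\circ x\circ F\le q_r\circ x+C'_F\Big(e^u+\sum_{s<r}q_s\circ x\Big)\le q_r\circ x+C'_F\exp\Big(u+\sum_{s<r}q_s\circ x\Big).$$
Together with Lemma 5(a) and (c), this shows that Theorem 3 applies to the sequence $u,\ q_1\circ x,\dots,q_m\circ x$. Hence $D\in\mathfrak S$. ∎

For the negative half we remove the error term in (3). The next lemma and its proof by conjugacy of tori go back to Shimizu [Shi 1] and Kruzhilin [Kru].

**Lemma 6.** *For every $F\in\operatorname{Aut}D$ there are $G\in\operatorname{Aut}D$ and $b\in\mathbb R^J$ such that $GTG^{-1}=T$ and $x\circ G=A_Fx+b$.*

*Proof of Lemma 6.* If an automorphism $G$ normalizes $T$, then $G_j(\theta z)=\theta^{\alpha_j}G_j(z)$ for $\theta\in T$, with some $\alpha_j\in\mathbb Z^n$. The Laurent expansion then gives $G_j=c_jz^{\alpha_j}$. If $G$ commutes with $T$, then $G_j=c_jz_j$, and $|c_j|=1$ because all powers of $G$ and $G^{-1}$ preserve the bounded set $D$.

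So $T$ is a maximal compact torus in the identity component of $\operatorname{Aut}D$, and the same is true of $FTF^{-1}$. Hence there is $\Phi$ in this component such that $G:=\Phi\circ F$ normalizes $T$. Since $\Phi$ is homotopic to the identity, $A_G=A_F$. For $j\in J$ the monomial $G_j$ has neither zeros nor poles on $D$, so it involves only the $z_k$ with $k\in J$. Thus (3) holds for $G$ with constant $g_j$. ∎

We now use the same bundle as [Coe-Loeb]. The idea of studying it through Laurent coefficients along the fibers is taken from [Zaf].

*Proof of Theorem 2, negative half.* Suppose that $\xi A_F=\mu\xi$ for a nonzero complex row vector $\xi$, with $\lambda:=|\mu|>1$. Take $G$ and $b$ from Lemma 6. The function $\ell:=\xi x+\xi b/(\mu-1)$ on $D$ is nonconstant and satisfies $\ell\circ G=\mu\ell$. Fix $a\in D$ with $\ell(a)\ne0$. Then there are $\varepsilon,C>0$ such that
$$\|x(G^k(a))\|\ge\varepsilon\lambda^k-C,\qquad k\in\mathbb Z.\tag{5}$$

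Let $E$ be the quotient of $\mathbb C\times D$ by the group generated by $(\zeta,z)\mapsto(\zeta+1,G(z))$. It is a bundle with fiber $D$ over $\mathbb C/\mathbb Z\cong\mathbb C_*$. Suppose that $E$ is Stein. By Cartan's Theorem B, the monomial $f_0:=\prod_{j\in J}z_j^{-1}$ extends holomorphically from one fiber to $E$. So there is $f\in\mathcal O(\mathbb C\times D)$ with
$$f(\zeta+1,G(z))=f(\zeta,z),\qquad f(0,\cdot)=f_0.$$
Let $c(\zeta)$ be the coefficient of $f_0$ in the Laurent series of $f(\zeta,\cdot)$. Then $c$ is entire and $c(0)=1$. Since $|f_0|=e^{\|x\|}$, the Cauchy inequality reads
$$|c(\zeta)|\le e^{-\|x(z)\|}\max_{Tz}|f(\zeta,\cdot)|,\qquad z\in D.$$

Put $\alpha:=\frac12\log\lambda$ and $S:=\{|\operatorname{Im}\zeta|\le\pi/(2\alpha)\}$. Let $M$ be the maximum of $|f|$ on the compact set $\{\zeta\in S:0\le\operatorname{Re}\zeta\le1\}\times Ta$. For $\zeta\in S$ take $k=\lfloor\operatorname{Re}\zeta\rfloor$ and $z=G^k(a)$. Then $Tz=G^k(Ta)$ and $f(\zeta,G^k(\cdot))=f(\zeta-k,\cdot)$, so
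$$|c(\zeta)|\le M\exp\big(-\|x(G^k(a))\|\big).$$
In view of (5), on $S$ we have both
$$|c(\zeta)|\le M\qquad\text{and}\qquad|c(\zeta)|\le M\exp\big(C-\varepsilon\lambda^{\operatorname{Re}\zeta-1}\big).$$

For $N>0$ consider the function $c(\zeta)\exp(Ne^{\alpha\zeta})$. It is bounded on $S$ by the second estimate, because $|e^{\alpha\zeta}|=\lambda^{(\operatorname{Re}\zeta)/2}$. On $\partial S$ we have $\operatorname{Re}e^{\alpha\zeta}=0$, so there it is bounded by $M$. The three lines theorem, applied at $\zeta=0$, gives $e^N\le M$ for every $N$, which is absurd. Hence $D\notin\mathfrak S$. ∎

*Proof of Theorem 1.* Assume (ii). Then $\det A=1$, and $A$ acts by $(t,s)\mapsto(\lambda t,s/\lambda)$, so it preserves $\log\tilde D$. The monomial map with exponent matrix $A$ is therefore an automorphism of $\tilde D$, and it acts on $H_1(\tilde D,\mathbb R)=\mathbb R^2$ by $A$. Theorem 2 gives (i).

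Assume (i), with $D$ in the unit bidisc as above. By Theorem 2, some $A_F\in GL(\mathbb Z^J)$ has an eigenvalue of modulus greater than $1$. This forces $J=\{1,2\}$, that is, $D\subset\mathbb C_*^2$. The two eigenvalues of $A_F$ have product $\pm1$ and different moduli, so they are real. Thus $A:=A_F^2$ has eigenvalues $\lambda>1$ and $1/\lambda$, with real eigenvectors $v$ and $w$.

By Lemma 6 for $F^2$, an affine map with linear part $A$ maps $\log D$ onto itself. It has a fixed point in $\mathbb R^2$, since $1$ is not an eigenvalue of $A$. Rescaling $z_1$ and $z_2$ moves this point to the origin. We obtain a bounded domain $\tilde D$, algebraically equivalent to $D$, such that $\Omega:=\log\tilde D$ satisfies $A\Omega=\Omega$. The set $\Omega$ is open and convex, and it contains no line.

If $y=tv+sw\in\Omega$, then $\lambda^{-k}A^ky\to tv$ and $\lambda^{-k}A^{-k}y\to sw$ as $k\to\infty$. By convexity, $\Omega$ is stable under translation by nonnegative multiples of $tv$ and of $sw$. Since $\Omega$ contains no line, neither $t$ nor $s$ takes both signs on $\Omega$. Since $\Omega$ is open, neither vanishes there. Changing the signs of $v$ and $w$ if necessary, we have $t,s>0$ on $\Omega$.

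The values of $t$ on $\Omega$ form an interval invariant under multiplication by $\lambda^{\pm1}$, so they fill $(0,\infty)$. The function $\varphi(t):=\inf\{s:tv+sw\in\Omega\}$ is nonnegative and convex, and $\Omega=\{tv+sw:t>0,\ s>\varphi(t)\}$. Finally, $A\Omega=\Omega$ gives $\varphi(\lambda t)=\varphi(t)/\lambda$. This is (ii). ∎

**Remark 7.** For a given bundle, the proof of Theorem 3 uses (1) only for its transition maps. So a bundle over a Stein manifold with hyperbolic pseudoconvex Reinhardt fiber $D$ is Stein whenever all eigenvalues of its monodromy group on $H_1(D,\mathbb R)$ have modulus $1$. For $D\subset\mathbb C_*^n$ this is Theorem 3 of [Oel-Zaf]. We do not know whether it remains true for every bounded pseudoconvex fiber with finite first Betti number (compare [Siu] and [Zaf]).
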